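# Uniform Pointwise Spectral Asymptotics up to the Boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Schrödinger operator on a domain with boundary we prove that the kernel $e_h(x,y,\tau)$ of the spectral projector is given by the method of images, with remainder $O(h^{1-d})$ uniformly in $x,y$. This holds for $d\ge3$, and for $d=2$ away from turning points. It closes the gap at distances near $h^{1/3}$ left by Ivrii for $d=2$, and no correction term is needed. We assume only a $C^{1,1}$ boundary and coefficients whose gradients have modulus of continuity $O(|\log t|^{-1})$, and we show that both assumptions are optimal.

The tools are doubling, positive commutators, and smoothing of the coefficients at a scale that depends on the direction of propagation.

## 1. Introduction

**Known asymptotics.** Away from the boundary, sharp asymptotics of the spectral function go back to Levitan, Avakumović and Hörmander [H]. For their off-diagonal form see [CH] and [I1, Theorem 1.1]. Near the boundary, the diagonal was studied by Seeley [Se] and Ivrii [I3], and concave boundaries by Babich and Kurylev [BK]. For singular potentials on closed manifolds see [FS, HZ].

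The best uniform off-diagonal result near the boundary known to me is Ivrii's [I1, Theorem 1.2]. It requires many derivatives of the coefficients and of the boundary, and $\xi$-microhyperbolicity, that is, $|V-\tau|\ge\epsilon_0$ for the potential $V$. For $d\ge3$ it gives the remainder $O(h^{1-d})$. For $d=2$ it needs a correction term and excludes the zone
$$h^{1/3+\delta}\le \ell\le h^{1/3-\delta},\qquad \operatorname{dist}(x,\partial X)+\operatorname{dist}(y,\partial X)\lesssim h^{2/3-2\delta},$$
where $\ell=|x-y|+\operatorname{dist}(x,\partial X)+\operatorname{dist}(y,\partial X)$. There it gives only an upper bound with a power loss. Removing this gap is the problem posed in [I1, Remark 6.1(i)].

**Asymptotics near the boundary.** Let $\omega\ge0$ be a bounded, concave, nondecreasing function with $\omega(1)=1$. Denote by $C^{1,\omega}$ the Lipschitz functions with $|\nabla F(x)-\nabla F(y)|\le C\omega(|x-y|)$ almost everywhere. The choice $\omega\equiv1$ gives all Lipschitz functions.

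Let $X\subset\mathbb R^d$, $d\ge2$, $0\in\partial X$. Let $A$ be self-adjoint in $L^2(X,\rho\,dx)$ and generated in $B(0,1)$ by the form
$$\int_X\Big(\sum_{j,k} g^{jk}(hD_j-V_j)u\,\overline{(hD_k-V_k)u}+V|u|^2\Big)\rho\,dx+h^2\int_{\partial X}b|u|^2\,dS. \tag{1.1}$$
This means that $A$ extends the corresponding operator on functions supported in $B(0,1)$. The form is taken on $H^1_0$ (Dirichlet) or on $H^1$ (Neumann, Robin). In $B(0,1)$ we assume that

- $\partial X\in C^{1,1}$, and $b$ is real and bounded;
- $g^{jk},V_j,V,\rho$ are real and belong to $C^{1,\omega}$;
- the symmetric matrix $(g^{jk})$ and $\rho$ are uniformly positive.

Let $e_h(x,y,\tau)$ be the kernel of $1_{A<\tau}$ with respect to $\rho\,dx$.

Let $s(x,y)$ be the distance in $\bar X$ for the Jacobi metric $(\tau-V)_+g_{jk}$. Let $s^*(x,y)$ be the same infimum taken over paths that meet $\partial X$. Let $\theta,\theta^*$ be the integrals of $\sum V_jdx_j$ from $y$ to $x$ along $g$-shortest paths of these two kinds. Put
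$$\mathcal E(t)=(2\pi)^{-d}\int_{|\xi|<1}e^{it\xi_1}d\xi,\qquad \varrho=(\tau-V)_+^{d/4}\det(g^{jk})^{-1/4}\rho^{-1/2},$$
$$e^{\mathsf G}_h(x,y,\tau)=h^{-d}\varrho(x)\varrho(y)\Big(e^{i\theta/h}\mathcal E(s/h)\mp e^{i\theta^*/h}\mathcal E(s^*/h)\Big), \tag{1.2}$$
with the minus sign for the Dirichlet condition. Finally let $\gamma_x=\max(|V(x)-\tau|,h^{2/3})$.

**Theorem 1.1.** *For bounded $\tau$, $h\le h_0$ and all $x,y\in\bar X\cap B(0,\epsilon)$,*
$$|e_h(x,y,\tau)-e^{\mathsf G}_h(x,y,\tau)|\le Ch^{1-d}(\gamma_x\gamma_y)^{\frac{d-3}4}\big(1+\omega(h^{2/3})|\log h|\big). \tag{1.3}$$
*The constants $C,\epsilon,h_0$ depend only on $d$ and the bounds in the assumptions.*

**Corollary 1.2.** *Let $\omega(t)=O(|\log t|^{-1})$ as $t\to0$, for instance $\omega(t)=t^\alpha$.*

(i) *If $d\ge3$, or if $d=2$ and $|V-\tau|\ge\epsilon_0$, then $e_h=e_h^{\mathsf G}+O(h^{1-d})$ for all $x,y\in\bar X\cap B(0,\epsilon)$.*

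(ii) *Let $X$ be a relatively compact $C^{1,1}$ domain in a manifold with a $C^{1,\omega}$ metric. The orthonormal Dirichlet or Neumann eigenfunctions satisfy, uniformly on $\bar X\times\bar X$,*
$$\sum_{\lambda_j<\lambda^2}\varphi_j(x)\overline{\varphi_j(y)}=\lambda^d\big(\mathcal E(\lambda s)\mp\mathcal E(\lambda s^*)\big)+O(\lambda^{d-1}).$$

**Theorem 1.3.** (i) *For every $\omega$ there are potentials $V_h$, bounded in $C^{1,\omega}$, such that $-h^2\Delta+V_h$ in the half-space with the Neumann condition satisfies*
$$|e_h(0,0,1)-e_h^{\mathsf G}(0,0,1)|\ge h^{1-d}\big(c\,\omega(h)|\log h|-C\big).$$

(ii) *For every $\alpha\in(0,1)$ there are domains $X_h$, with boundaries bounded in $C^{1,\alpha}$, and points $x_h$ such that the Dirichlet operator $-h^2\Delta$ satisfies $|e_h-e_h^{\mathsf G}|(x_h,x_h,1)\ge ch^{\alpha-d}$ for small $h$.*

So the remainder $O(h^{1-d})$ holds uniformly in $C^{1,\omega}$ if and only if $\omega(t)|\log t|$ is bounded near $0$. For Lipschitz coefficients exactly one logarithm is lost. For the counting function, the logarithmic modulus appears as a sufficient condition in [BI].

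**Ideas of proofs. I.** Doubling turns the boundary into a Lipschitz singularity along a hyperplane. This is the point of view of Smith and Sogge [SS], and at low regularity that of Burq and Moyano [BM]. We compare the doubled operator with the constant coefficient operator obtained by *averaging* the coefficients over the segment $[x,y]$. Turning points are handled by Ivrii's rescaling [I1, I2].

**Ideas of proofs. II.** We decompose dyadically in the time $T$ and in the angle $\sigma$ between the momentum and $x-y$. For each piece the coefficients are smoothed at the scale $h/\sigma$, as in the paradifferential arguments of [Sm, SS]. Propagation is controlled by functions of a linear observable, for which the smoothed operator has an exact support property. This avoids the losses $h^{-\delta}$. Each piece contributes $O(h^{1-d})$ times a factor that is small unless $\sigma^2T\asymp h$ or $\sigma\asymp T$. No ray or reflected wave is constructed.

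## 2. Model operators

In Sections 2–4 the unit of length is the wavelength, so the remainder to be proved is $O(h)$. The variable is $z\in\mathbb R^d$, $\|\cdot\|$ is the $L^2$ norm, and $N$ is an arbitrarily large exponent. The *frequencies* of a function are the support of its Fourier transform.

A *model operator* $P$ is defined by a Hermitian form $\sum_{|\alpha|,|\beta|\le1}\langle a_{\alpha\beta}D^\beta u,D^\alpha v\rangle$ on $H^1(\mathbb R^d)$. We require $a=a^0+a^1$ with $a^0$ real, and
$$|a^0-a^\flat|\le\epsilon,\qquad|\nabla a^0|\le Ch,\qquad|a^1|\le\min(\epsilon,Ch), \tag{2.1}$$
$$|a-a*j_\sigma|\le C\frac h\sigma\Big(\omega(h/\sigma)+\langle\sigma\nu(z)\rangle^{-1}\Big),\qquad0<\sigma\le1. \tag{2.2}$$
Here $a^\flat$ is the matrix of $|D|^2$, $\epsilon=\epsilon(d)$ is small, and $\nu$ is an affine function with $|\nabla\nu|=1$. Also $j_\sigma=\sigma^dj(\sigma\,\cdot)$, where $j$ is any even Schwartz function with integral $1$. The normalization $\omega(1)=1$ is not required in these sections.

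We have $P\ge-\frac12$. We use the finite speed of propagation, which holds for bounded measurable coefficients (see [Si]): for $c\ge1$, the operator $\cos(t\sqrt{P+c})$ enlarges supports by at most $2|t|$.

Write $a^0(z,\xi)=\sum a^0_{\alpha\beta}(z)\xi^{\alpha+\beta}$ and $P^y=a^0(y,D)$. Let $e_P(x,y,\tau)$ be the kernel of $1_{P<\tau}$.

**Theorem 2.1.** *Let $h\le h_0$, $|x-y|\le1/h$ and $\bar a(\xi)=\int_0^1a^0(y+t(x-y),\xi)\,dt$. Then*
$$\Big|e_P(x,y,1)-(2\pi)^{-d}\int_{\bar a(\xi)<1}e^{i(x-y)\cdot\xi}d\xi\Big|\le Ch\big(1+\omega(h^{2/3})|\log h|\big).$$

The proof ends in Section 4. We start with smooth functions of $P$.

**Proposition 2.2.** *Let $P'$ have a constant matrix $a'=a^\flat+O(\epsilon)$ with $|a(z)-a'|\le\varkappa\langle z-y\rangle$. Let $\varphi$ be a Schwartz function, or $\varphi=(\lambda+1)^{-k}$ with $k=2d+1$. Then*
$$\|\varphi(P)\delta_y\|\le C,\qquad\|\varphi(P)\delta_y-\varphi(P')\delta_y\|\le C\varkappa .$$
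*In the first case $C$ is bounded by a Schwartz seminorm of $\varphi$.*

*Proof.* Fix $1<p<d/(d-1)$, so that $\delta_y\in W^{-1,p}$. For any finite set of exponents $q\in(1,\infty)$, a Neumann series shows that $P+1:W^{1,q}\to W^{-1,q}$ is invertible if $\epsilon$ is small. Applying Sobolev's embedding $d$ times, we see that $(P+1)^{-l}:W^{-1,p}\to H^1$ is bounded for $l>d$. This gives the first bound.

Put $r_l=(P'+1)^{-l}\delta_y$. Then $\langle z-y\rangle r_l$ is bounded in $W^{1,p}$ for $l\ge1$, and in $H^1$ for $l>d$. Hence every term of
$$(P+1)^{-k}\delta_y-r_k=\sum_{l=1}^k(P+1)^{-l}(P'-P)r_{k+1-l}$$
is $O(\varkappa)$ in $H^1$.

For a Schwartz function write $\varphi=\varphi_1(\lambda+1)^{-k}$. The norm of $(P-\zeta)^{-1}(P'-P)(P'-\zeta)^{-1}r_k$ is at most $\varkappa$ times a polynomial in $|\zeta|$ and $|\operatorname{Im}\zeta|^{-1}$. The Helffer–Sjöstrand formula gives $\|(\varphi_1(P)-\varphi_1(P'))r_k\|\le C\varkappa$. ∎

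## 3. Microlocal methods

### 3.1. Spectral estimates

Fix $\sigma_1=10^{-2}$ and $\delta=10^{-4}$. We use a time scale $L$ and an angle $\sigma$ such that
$$1\le L\le1/h,\qquad c\max(L^{-1/2},hL)\le\sigma\le\sigma_1,$$
and we put
$$M=L^{-1/2}\sigma^{(d-1)/2},\qquad\Lambda=\sigma^2L\gtrsim1,\qquad\eta=hL/\sigma\lesssim1. \tag{3.1}$$
All times below are $O(L)$. Note that $\sigma\gtrsim h^{1/3}$ and $M^2\eta=h\sigma^{d-2}$.

A *packet* with axis $n$ (a unit vector) and centre $z_0=O(L)$ is a function with $\hat f=e^{-iz_0\cdot\xi}p(\xi)$, where
$$\operatorname{supp}p\subset\{|\xi'|\le\sigma,\ \tfrac12\le\xi_n\le\tfrac32\},\qquad|\partial_{\xi_n}^l\partial_{\xi'}^\alpha p|\le C_{l\alpha}\sigma^{-|\alpha|}.$$
Here $\xi_n=n\cdot\xi$ and $\xi'\perp n$. A *profile* is a function $\phi(t)$ supported in $|t|\le CL$, of total variation at most $C/L$.

We consider symmetric operators $B=|D|^2+W$, $W=\sum_{|\alpha|\le2}w_\alpha(z)D^\alpha$, with
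$$|w_\alpha|\le C\epsilon,\qquad|\partial^\beta w_\alpha|\le C_\beta h\quad(\beta\ne0). \tag{3.2}$$
Often we also require
$$|w_\alpha(z)|\le Ch(L+|z|),\qquad\operatorname{supp}\hat w_\alpha\subset\{|\xi|\le3\delta\sigma\}. \tag{3.3}$$
Choose $j$ with frequencies in the unit ball, and let $P_\sigma$ be the operator with matrix $a*j_\sigma$. By (2.1), it satisfies (3.2), and $\|P-P_\sigma\|_{H^1\to H^{-1}}\le Ch/\sigma$.

For a packet $f$ and a profile $\phi$ put
$$u_B(t)=\int_{-\infty}^t\phi(s)e^{-i(t-s)(B-1)}f\,ds, \tag{3.4}$$
and define $u_P$ in the same way. We use the norms $\|u\|_{(k)}=\sum_{|\alpha|+|\beta|\le k}\|(z/L)^\alpha D^\beta u\|$. Uniformly in $L\ge1$, they obey the standard interpolation inequalities
$$\|u\|_{(k)}\le C\big(\|\langle z/L\rangle^ku\|+\|u\|_{H^k}\big),\qquad\|u\|_{(k)}^2\le C\|u\|\,\|u\|_{(2k)} .$$

**Proposition 3.1.** *Let $B$ satisfy* (3.2).

(i) *Let $G(s)$ have frequencies in $\{|\xi|\le2,\ n\cdot\xi\ge\frac14\}$, and let $J$ be an interval of length $O(1/h)$. Then for every $c_0\in\mathbb R$*
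$$\Big\|\int_Je^{isB}G(s)\,ds\Big\|\le C\|\langle n\cdot z-c_0\rangle G\|_{L^2(J\times\mathbb R^d)}.$$

(ii) *$\|u_B(t)\|_{(k)}\le C_kM$ for every $k$.*

(iii) *$\|u_P(t)\|_{H^1}\le CM$.*

*Proof.* (i) This is the commutator proof of Kato smoothing. Fix a function $\psi(t)\asymp\langle t\rangle^{-1}$ with frequencies in $[-\frac1{10},\frac1{10}]$, and a bounded primitive $\Psi$ of $\psi^2$. Since $B$ is a differential operator of order two, every affine function $l(z)$ satisfies
$$i[B,\Psi(l)]=\psi(l)\,i[B,l]\,\psi(l). \tag{3.5}$$

Take $l=n\cdot z-c_0$. Take a cutoff $\chi$ equal to $1$ on the frequencies of $G$ and supported in $\{|\xi|\le3,\ n\cdot\xi\ge\frac15\}$. Let $w(t)=\chi(D)e^{-itB}w_0$. We have $\|[B,\chi(D)]\|\le Ch$. Moreover $i[B,l]=2n\cdot D+O(\epsilon)$ is at least $\frac1{10}$ on functions with the frequencies of $\psi(l)w$. Hence
$$\tfrac d{dt}\langle\Psi(l)w,w\rangle\ge\tfrac1{10}\|\psi(l)w\|^2-Ch\|w_0\|^2 .$$
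Integration over $J$ gives the estimate dual to (i).

(ii) Part (i) gives $\|u_B\|\le CM$. Integration by parts in $s$ gives
$$i(B-1)u_B=\phi(t)f-\int_{-\infty}^te^{-i(t-s)(B-1)}f\,d\phi(s). \tag{3.6}$$
So $\|(B-1)^lu_B\|\le CM$ for all $l$, and by ellipticity $\|u_B\|_{H^k}\le CM$.

For $|\alpha|\le k$ the function $(z/L)^\alpha f$ is again a packet, and $\|[B,(z/L)^\alpha]u\|\le CL^{-1}\|u\|_{(k)}$. Apply Duhamel's formula and (i) to $(z/L)^\alpha u_B$. This gives $\|u_B(t)\|_{(k)}\le CM+CL^{-1}\int^t\|u_B\|_{(k)}$, and Gronwall's inequality proves (ii).

(iii) Duhamel's formula with $B=P_1$ gives $\|u_P-u_B\|_{H^{-1}}\le ChLM\le CM$. By (3.6) for $P$, also $\|(P-1)u_P\|\le CM$. Ellipticity gives (iii). ∎

Fix $\chi\in C_0^\infty((\frac34,\frac54))$, equal to $1$ near $1$. Then $\chi(P^y)\delta_y$ has frequencies in $0.8\le|\xi|\le1.2$, so it is a finite sum of packets with $\sigma=\sigma_1$.

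**Corollary 3.2.** *For $f=\chi(P^y)\delta_y$ and large $N$,*
$$\|\langle(P-1)/h\rangle^{-1}f\|^2\le Ch,\qquad\int\langle(\lambda-1)/h\rangle^{-N}d_\lambda e_P(y,y,\lambda)\le Ch. \tag{3.7}$$

*Proof.* Take $L=1/h$ and $\phi(s)=he^{hs}1_{[-L,0]}(s)$. Then $u_P(0)=F(P)f$ with $|F(\lambda)|\asymp\langle(\lambda-1)/h\rangle^{-1}$, so the first bound is Proposition 3.1(iii). By Proposition 2.2, $\chi(P)\delta_y=f+O(h)$, and the region where $\chi\ne1$ contributes $O(h^N)$ to the integral. ∎

Bounds of this kind are known; see [Sm, SS].

### 3.2. Waves near the hyperplane

The next statement says that the wave spends little time where the coefficients are singular.

**Proposition 3.3.** *Let $B$ satisfy* (3.2)–(3.3) *and let $r=\eta+\Lambda^{-1}$. Then $u=u_B$ satisfies*
$$\int_{|t|\le CL}\|\langle\sigma\nu\rangle^{-1}(u,\nabla u)\|\,dt\le Cr^{1/16}LM .$$

*Proof.* We may assume $r\le1$. Since $\|\langle\sigma\nu\rangle^{-1}\nabla u\|^2\le C\|\langle\sigma\nu\rangle^{-1}u\|\,\|u\|_{H^2}$, it suffices to prove
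$$\int_J\|\langle\sigma\nu\rangle^{-1}u\|^2dt\le Cr^{1/4}|J|M^2 \tag{3.8}$$
for intervals $J=[t_0,t_0+r^{1/4}L]$.

By Proposition 3.1(i), replacing $\phi$ by $\phi1_{t<t_0}$ changes $u$ on $J$ by $O(r^{1/8}M)$. So we may assume that $u$ solves the homogeneous equation on $J$.

Put $\mu=\sigma r^{1/4}$ and $n_1=\nabla\nu$. Write $1=\chi_0+\chi_++\chi_-$, where these are smooth functions of $n_1\cdot D/\mu$, supported in $[-2,2]$ and in $\pm[1,\infty)$ respectively. Their commutators with $B$ are $O(h/\mu)$ from $H^2$ to $L^2$.

(a) *Tangential part.* We have $\chi_0f=0$ unless $|n\cdot n_1|\le6\sigma$. In that case choose a unit vector $n_2\perp n_1$ with $|n_2-n|\le12\sigma$. On $\operatorname{supp}p$ we have $n_2\cdot\xi\ge\frac14$ and $|n_2\cdot\nabla p|\le C$. The frequencies of $\chi_0f$ have measure $O(\mu\sigma^{d-2})$. Duhamel's formula and Proposition 3.1(i) with the direction $n_2$ give
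$$\|\chi_0u\|^2\le CM^2\big(\mu/\sigma+(hL/\mu)^2\big)\le Cr^{1/4}M^2 .$$

(b) *Transversal parts.* Let $u_\pm=\chi_\pm u$. Since $\mu L\ge1$, we have $\|u_\pm\|_{(2)}\le CM$. Use (3.5) with $l=\mu\nu$, and write $i[B,\nu]=2n_1\cdot D+i[W,\nu]$.

On the frequencies of $\psi(\mu\nu)u_\pm$ we have $\pm2n_1\cdot\xi\ge\mu$. By (3.3), $\|[W,\nu]\psi(\mu\nu)u_\pm\|\le ChLM$. Integrating the derivative of $\langle\Psi(\mu\nu)u_\pm,u_\pm\rangle$ over $J$, we get
$$\frac1{|J|M^2}\int_J\|\psi(\mu\nu)u_\pm\|^2dt\le C\Big(\frac1{\mu^2|J|}+\frac h{\mu^3}+\frac{hL}\mu\Big)\le Cr^{1/4}.$$
The last step uses $h/\sigma^3=\eta/\Lambda\le r^2$. Since $\langle\sigma\nu\rangle^{-1}\le C\psi(\mu\nu)$, parts (a) and (b) give (3.8). ∎

### 3.3. Propagation

Let $x=Re_d$ with $0\le R\le100L$. Let $f,g$ be packets centred at $0$ and $x$. We consider two cases.

- **Case I:** $\sigma=\sigma_1$, the axes are arbitrary, and $\Pi$ is the identity.
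- **Case II:** $L\le R$, both axes are $e_d$, and $\Pi z=z'=(z_1,\dots,z_{d-1})$.

Let $u_B$ be given by (3.4) with a profile $\phi_1$ supported in $[-4L,-L]$. For a profile $\phi_2$ supported in $[0,\delta L]$ let
$$v_B(t)=\int_t^\infty\phi_2(s)e^{-i(t-s)(B-1)}g\,ds .$$
Proposition 3.1 holds for $v_B$ and $v_P$ by time reversal. From now on $t\in[-4L,\delta L]$.

The components of
$$Y(t)=\frac{10}{\sigma L}\,\Pi(z-x-2tD)$$
are commuting self-adjoint operators. If $q$ is smooth and constant outside a compact set, then $Q=q(Y(t))$ commutes with $\partial_t+i|D|^2$.

The *nonstationarity condition* is
$$|\Pi(x-2t\xi)|\ge\sigma L/2\qquad\text{for }L\le t\le4L,\ \xi\in\operatorname{supp}\hat f. \tag{N}$$

**Proposition 3.4.** *Assume* (3.2), (3.3) *and* (N). *Let $q=1$ on $|Y|\le2$ and $\operatorname{supp}q\subset\{|Y|\le3\}$. Then*
$$\|Qu_B\|+\|(1-Q)v_B\|\le CM(\Lambda^{-N}+\eta^{3/2}).$$

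*Proof.* (a) *Commutators.* Conjugation by $e^{i\zeta\cdot Y}$ shifts $z$ by $O(|\zeta|/\sigma)$ and $D$ by $O(|\zeta|/\sigma L)$. Represent $q$ by its Fourier integral. It follows that $Q$ is bounded in each norm $\|\cdot\|_{(k)}$, and, by (3.2)–(3.3),
$$\|[W,Q]w\|\le C(h/\sigma)\|w\|_{(3)}.$$

Derivatives do not enlarge spectral supports with respect to $Y$. Multiplication by $e^{i\xi\cdot z}$ with $|\xi|\le3\delta\sigma$ shifts $Y$ by less than $\frac14$. Let $q'=1$ on the $\frac14$-neighbourhood of $\operatorname{supp}q$, and $Q'=q'(Y)$. Then (3.3) gives the exact identities
$$QW=QWQ',\qquad[W,Q]=[W,Q]Q'. \tag{3.9}$$

(b) *Sources.* Let $q$ be any cutoff supported in $|Y|\le4$, and let $s\in[-4L,-L]$. We have
$$Q(s)=e^{-is|\Pi D|^2}q\big(10\Pi(z-x)/\sigma L\big)e^{is|\Pi D|^2}.$$
By (N), the phase in the Fourier integral for $e^{is|\Pi D|^2}f$ is nonstationary on the support of the middle factor. Each integration by parts in $\Pi\xi$ gains a factor $\Lambda^{-1}$.

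In Case I this shows that $Q(s)f=O(L^{-N})$ in the Schwartz space. In Case II it shows that the Fourier transform of $Q(s)f$ equals $\Lambda^{-N}G(s,\xi)$, where $G$ is supported in $\frac12\le\xi_d\le\frac32$ and
$$|(L\partial_s)^m\partial_{\xi_d}^l(\sigma\partial_{\xi'})^\alpha G|\le C\langle\xi'/\sigma\rangle^{-N}. \tag{3.10}$$
Here all derivatives, and the factor $e^{-is|\xi'|^2}$, cost only powers of $\Lambda$.

Split $G$ smoothly into parts supported in $|\xi'|\le1$ and in $|\xi'|\ge\frac12$. Proposition 3.1(i) applies to the first part. The second has norm $O(\sigma^{(d+1)/2})=O(\Lambda^{1/2}M)$. In both cases we obtain
$$\Big\|\int^t\phi_1(s)e^{is(B-1)}Q(s)f\,ds\Big\|\le CM\Lambda^{-N}.$$

(c) *Iteration.* We have $(\partial_t+i(B-1))Qu_B=i[W,Q]Q'u_B+\phi_1Qf$. Hence
$$\|Qu_B\|\le C\eta\sup_t\|Q'u_B\|_{(3)}+CM\Lambda^{-N}.$$
We may take $q'$ supported in $|Y|\le\frac72$. The same inequality for $Q'$, with Proposition 3.1(ii), gives $\|Q'u_B\|\le CM(\eta+\Lambda^{-N})$. By interpolation $\|Q'u_B\|_{(3)}\le CM(\eta+\Lambda^{-N})^{1/2}$. This proves the bound for $u_B$.

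For $s\in[0,\delta L]$ and $\xi\in\operatorname{supp}\hat g$ we have $\frac{10}{\sigma L}|2s\Pi\xi|\le1$. So (b) holds for $g$ with cutoffs supported in $|Y|\ge\frac54$, and the bound for $v_B$ follows in the same way. ∎

## 4. Comparison with constant coefficients

We make a linear change of $z$, a constant shift of $\xi$, and multiply $P-1$ by a constant, all $O(\epsilon)$-close to the identity. After a rigid motion we may then assume in Theorem 2.1 that
$$y=0,\qquad x=Re_d,\qquad\bar a(\xi)=|\xi|^2 .$$
Put $P_0=|D|^2$. Then $|a(z)-a^\flat|\le Ch(1+R+|z|)$. So for $R\le100L$ the operator $B=P_{\delta\sigma}$ satisfies (3.2)–(3.3).

### 4.1. One dyadic piece

In the setting of Section 3.3 put
$$I(B)=\langle u_B(0),v_B(0)\rangle=\iint\phi_1(s)\overline{\phi_2(s')}\,\langle e^{-i(s'-s)(B-1)}f,g\rangle\,ds\,ds',$$
and define $I(P)$ likewise. Differentiating $\langle u_{B_2},v_{B_1}\rangle$ in $t$ gives
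$$I(B_1)-I(B_2)=-i\int\langle(B_1-B_2)u_{B_2},v_{B_1}\rangle\,dt. \tag{4.1}$$
This also holds for $B_1=P$, with the pairing of $H^{-1}$ and $H^1$.

**Proposition 4.1.** *Let $B=P_{\delta\sigma}$. There is an operator $\tilde B=P_0+\tilde W$ satisfying* (3.2)–(3.3) *with the following properties.*

(i) *In Case I, $\tilde B=B$. In Case II, $|I(B)-I(\tilde B)|\le Ch\sigma^{d-1}$.*

(ii) *The free wave $u_0=u_{P_0}$ satisfies $\|\tilde Wu_0\|\le C(h/\sigma)\Lambda M$.*

(iii) *Under* (N), *$\|\tilde WQu_0\|\le C(h/\sigma)\Lambda^{-N}M$ whenever $q$ is supported in $|Y|\le4$.*

*Proof.* Note that $Qu_0$ is the free wave with source $\phi_1Qf$. In Case I we have $\Lambda\asymp L$ and $\|Ww\|\le ChL\|w\|_{(3)}$. The claims follow from Proposition 3.1(ii) and part (b) of the last proof.

In Case II put $\kappa(t)=a^0(te_d,e_d)-1$. By the definition of $\bar a$, we have $\int_0^R\kappa\,dt=0$. Let $\kappa_\sigma$ be a mollification of $\kappa$ with frequencies in $[-\delta\sigma,\delta\sigma]$. Then $\kappa_\sigma-\kappa=O(h/\sigma)$, so the mean $\bar\kappa_\sigma$ of $\kappa_\sigma$ over $[0,R]$ is $O(h/\sigma)$. Define
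$$\Theta'=-\tfrac12(\kappa_\sigma-\bar\kappa_\sigma),\qquad\Theta(0)=\Theta(R)=0,\qquad\tilde B=e^{-i\Theta(z_d)}Be^{i\Theta(z_d)}.$$
The operator $\tilde B$ satisfies (3.2)–(3.3).

(i) $I(B)$ equals $I(\tilde B)$ computed with $e^{-i\Theta}f$ and $e^{-i\Theta}g$ in place of $f,g$. Since $\Theta''=O(h)$,
$$e^{-i\Theta}f-f=(e^{-i\Theta'(0)z_d}-1)f+O_{L^2}(h\sigma^{(d-1)/2}).$$
We have $\Theta'(0)=O(\min(\epsilon,hL))$. By Proposition 3.1(i), the first term changes $u$ by $O(hLM)$. The second changes it by $O(hL^{1/2}M)$. The same applies to $g$, because $\Theta(R)=0$. The total error is $O(hLM^2)=O(h\sigma^{d-1})$.

(ii) Write $\tilde W=\sum_{|\alpha|\le2}\tilde w_\alpha(z)(D-e_d)^\alpha$. All the coefficients are $O(hL\langle z/L\rangle)$. Moreover
$$\tilde w_0=2\Theta'(z_d)+\kappa(z_d)+O\big(h|z'|+h/\sigma+h^2(L+|z|)^2\big).$$
By the choice of $\Theta$ and (3.1),
$$|\tilde w_0|\le Ch\sigma L\,\big\langle(z'/\sigma L,\ z_d/L)\big\rangle^2 .$$

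Consider a free wave $w$ whose source has Fourier transform $\phi_1(s)G(s,\xi)$, with $G$ as in (3.10). One integration by parts in $s$ gives
$$|(L^{-1}\partial_{\xi_d})^l((\sigma L)^{-1}\partial_{\xi'})^\alpha\hat w|\le C\langle L(|\xi|^2-1)\rangle^{-1}\langle\xi'/\sigma\rangle^{-N}.$$
The right side has $L^2$ norm $O(M)$ over $\frac12\le\xi_d\le\frac32$. On this set $|\xi-e_d|\le C(|\xi'|+|\xi'|^2+||\xi|^2-1|)$. So after multiplication by $|\xi-e_d|$ or its square, the norm is $O((\sigma+L^{-1/2})M)=O(\sigma M)$.

Therefore $\|\tilde Ww\|\le Ch\sigma LM=C(h/\sigma)\Lambda M$. Taking $w=u_0$ gives (ii), and taking $w=\Lambda^NQu_0$ gives (iii). ∎

**Proposition 4.2.** (i) *In both cases, $|I(P)-I(P_0)|\le Ch\sigma^{d-2}\min(\Lambda,\eta^{-1})$.*

(ii) *Under* (N),
$$|I(P)-I(P_0)|\le Ch\sigma^{d-2}\Big(\omega(h^{2/3})+(\eta+\Lambda^{-1})^{1/16}\Big)+Ch\sigma^{d-1},$$
*and the last term is absent in Case I.*

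*Proof.* Let $B=P_{\delta\sigma}$. By (4.1), (2.2) and Propositions 3.1(iii) and 3.3,
$$|I(P)-I(B)|\le C\frac h\sigma LM^2\Big(\omega(h^{2/3})+(\eta+\Lambda^{-1})^{1/16}\Big). \tag{4.2}$$
Here we used $\sigma\gtrsim h^{1/3}$ and the concavity of $\omega$. Note that $(h/\sigma)LM^2=h\sigma^{d-2}$.

(i) Both $I(P)$ and $I(P_0)$ are $O(M^2)=O(h\sigma^{d-2}/\eta)$. The other bound follows from (4.2), from (4.1) for $\tilde B$ and $P_0$, and from Proposition 4.1(i),(ii).

(ii) Suppose first that $\eta\ge\Lambda^{-4}$. Insert $1=Q+(1-Q)$ in the definition of $I$. Proposition 3.4 gives
$$|I(B)|+|I(P_0)|\le CM^2\eta^{3/2}=Ch\sigma^{d-2}\eta^{1/2}.$$

Now suppose that $\eta<\Lambda^{-4}$. By (3.9),
$$\langle\tilde Wu_0,v_{\tilde B}\rangle=\langle Q\tilde WQ'u_0,v_{\tilde B}\rangle+\langle\tilde Wu_0,(1-Q)v_{\tilde B}\rangle .$$
So (4.1) and Propositions 3.4 and 4.1 give
$$|I(\tilde B)-I(P_0)|\le Ch\sigma^{d-2}(\Lambda^{-N}+\Lambda\eta^{3/2})\le Ch\sigma^{d-2}\Lambda^{-1}.$$
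Adding (4.2) and Proposition 4.1(i) completes the proof. ∎

### 4.2. Proof of Theorem 2.1

Let $\beta$ be a smooth even cutoff, equal to $1$ for $|t|\le1$ and to $0$ for $|t|\ge2$. Put
$$S_L(\lambda)=\frac12+\frac1{2\pi i}\,\mathrm{p.v.}\!\int\beta(t/L)e^{-it(\lambda-1)}\frac{dt}t .$$
Then $|1_{\lambda<1}-S_L|\le C\langle L(\lambda-1)\rangle^{-N}$. With $L_0=\max(1,R/100)$ write
$$1_{\lambda<1}=K+\chi^2\,(1_{\lambda<1}-S_{L_0}),\qquad K=(1-\chi^2)1_{\lambda<1}+\chi^2S_{L_0}.$$

(a) *Short times.* For a Schwartz function $\varphi$, write $\varphi=\varphi_1(\lambda+1)^{-k}$ and apply Proposition 2.2 at both $x$ and $y$. This gives
$$|\varphi(P)(x,y)-\varphi(P_0)(x,y)|\le C_\varphi h\langle R\rangle .$$
If $R\le100$, this shows that $K(P)(x,y)-K(P_0)(x,y)=O(h)$.

Let $R>100$. The function $s\mapsto K(s^2-1)$ is even, smooth and compactly supported. In $S_{L_0}$ we have $|t|\le R/50$. So by nonstationary phase, the Fourier transform of this function is $O(|r|^{-N})$, with all derivatives, for $|r|\ge R/8$.

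Thus $K=K_1+K_2$, where $K_1$ is a superposition of $\cos(r\sqrt{\lambda+1})$ with $|r|\le R/4$, and $K_2=O(R^{-N})$ in the Schwartz seminorms on $\lambda\ge-\frac12$. By finite speed, $K_1(P)(x,y)=K_1(P_0)(x,y)=0$. Again the difference is $O(h)$.

(b) *The data.* The remaining term is $\langle(1_{P<1}-S_{L_0}(P))\chi(P)\delta_y,\chi(P)\delta_x\rangle$. By Proposition 2.2, we may replace the two vectors by
$$f=\chi(P^y)\delta_y,\qquad g=\chi(P^x)\delta_x$$
with error $O(h)$. For $P_0$ the same replacement changes the symbols by $O(hR)$. Since $(1_{\lambda<1}-S_{L_0})(|\xi|^2)$ has $L^1$ norm $O(1/L_0)$, that error is also $O(h)$.

(c) *Dyadic times.* Let $L$ run over $2^lL_0$, up to $L_1\in[1/2h,1/h]$. By (3.7), the function $1_{\lambda<1}-S_{L_1}$ contributes $O(h)$. Each $S_{2L}-S_L$ is a sum of two functions
$$F(\lambda)=\int\hat F(t)e^{-it(\lambda-1)}dt,\qquad\operatorname{supp}\hat F\subset\pm[L,4L],\quad|\hat F^{(m)}|\le C_mL^{-1-m}.$$

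Use the identities $\langle F(P)f,g\rangle=\overline{\langle\bar F(P)g,f\rangle}=\langle F(\bar P)\bar g,\bar f\rangle$. The complex conjugate operator $\bar P$ satisfies the same assumptions as $P$. So we may assume that the sign is $+$, and we may interchange the roles of $f$ and $g$.

Let $\zeta(t)=\beta(2t/\delta L)$. The derivative of $1_{t>0}\zeta$ is $\delta_0+1_{t>0}\zeta'$, so
$$\hat F=(L\hat F')*(L^{-1}1_{t>0}\zeta)-\hat F*(1_{t>0}\zeta').$$
Thus, for packets $f,g$, the quantity $\langle F(P)f,g\rangle$ is a sum of two expressions $I(P)$. The same holds for $P_0$, with the same profiles.

(d) *Times $L\ge R$.* On the frequencies of $f$ we have $|x-2t\xi|\ge0.6L$. So (N) holds in Case I, and this $L$ contributes at most
$$Ch\big(\omega(h^{2/3})+(hL+L^{-1})^{1/16}\big). \tag{4.3}$$
The sum over $L$ is $O(h(1+\omega(h^{2/3})|\log h|))$.

(e) *Times $L_0\le L<R$.* There are $O(1)$ such $L$. Put
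$$f_{\le\sigma}=1_{D_d>0}\,\beta(2|D'|/\sigma)f,\qquad f_\sigma=f_{\le\sigma}-f_{\le\sigma/2},$$
and likewise for $g$. The functions $f-f_{\le\sigma_1}$ and $g-g_{\le\sigma_1}$ satisfy (N) in Case I. The terms containing one of them are bounded by (4.3).

Let $\sigma$ run over $2^{-l}\sigma_1$, down to $\sigma_0\asymp\max(L^{-1/2},hL)$, with $\sigma_0\le\sigma_1$. The pair $(f_{\le\sigma_1},g_{\le\sigma_1})$ splits into
$$(f_{\le\sigma_0},g_{\le\sigma_0}),\qquad\text{and}\qquad(f_\sigma,g_{\le\sigma}),\ (f_{\le\sigma/2},g_\sigma)\quad\text{for }\sigma>\sigma_0 .$$
All these pairs belong to Case II. For the first one $\min(\Lambda,\eta^{-1})\asymp1$, so it contributes $O(h)$ by Proposition 4.2(i).

The others satisfy (N), after interchanging $f$ and $g$ if necessary, because $|\xi'|\ge\sigma/4$ on the frequencies of $f_\sigma$ and $g_\sigma$. By Proposition 4.2(ii) they contribute at most
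$$Ch\sum_{\sigma_0<\sigma\le\sigma_1}\Big(\omega(h^{2/3})+\Big(\frac{hL}\sigma+\frac1{\sigma^2L}\Big)^{1/16}+\sigma\Big)\le Ch\big(1+\omega(h^{2/3})|\log h|\big).\qquad∎$$

## 5. Tauberian and geometric reductions

### 5.1. Tauberian estimate

We use Levitan's wave equation method [L], which needs no lower bound for the operator.

Let $P$ be a model operator. Suppose that $\tau=\pm1$, or that $|\tau|\le1$ and $h\asymp1$. Then
$$\int\langle(\lambda-\tau)/h\rangle^{-N}d_\lambda e_P(y,y,\lambda)\le Ch. \tag{5.1}$$
For $\tau=1$ and small $h$ this is (3.7). In the other cases it follows from Proposition 2.2 and $P\ge-\frac12$.

Let $\mathcal B=B(y,c/h)$, and let $\mathsf A$ be self-adjoint in a Hilbert space containing $L^2(\mathcal B)$. Suppose that $\mathsf A$ extends $P$ on functions supported in $\mathcal B$. Denote its spectral projectors by $\mathsf E(J)$ and its spectral function by $\mathsf e$.

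**Proposition 5.1.** *There is a function $m(\lambda)$, independent of $\mathsf A$, such that $m(\mathsf A)\delta_y=m(P)\delta_y$ is supported in $B(y,c/40h)$ and, for large $N$,*
$$\int\Big(\Big\langle\frac{\lambda-\tau}h\Big\rangle^{-N}+|1_{\lambda<\tau}-m|^2\Big\langle\frac{\lambda-\tau}h\Big\rangle^{N}\Big)d_\lambda\mathsf e(y,y,\lambda)\le C_Nh. \tag{5.2}$$

*Proof.* Let $T=c/10h$ and $c_0\in\{1,2\}$. Let $w\in D(P)$ be supported in $B(y,c/2h)$. For $|t|\le T$ the function $\cos(t\sqrt{P+c_0})w$ is supported in $\mathcal B$, so it solves the wave equation for $\mathsf A$. For bounded $J$, uniqueness for equations with a bounded generator gives
$$\mathsf E(J)\cos(t\sqrt{P+c_0})w=\cos(t\sqrt{\mathsf A+c_0})\mathsf E(J)w .$$
By density this holds for all $w\in L^2$ supported in that ball.

Let $q(\lambda)=\int\hat q(t)\cos(t\sqrt{\lambda+c_0})\,dt$ with $\hat q\in C_0^\infty(-T,T)$. We can choose such a $q$ without zeros on $\bar J$. Taking adjoints, we see that the elements of $\operatorname{Ran}\mathsf E(J)$ are continuous near $y$, so $\mathsf e$ is defined. For every such $q$ we get $\mathsf E(J)q(P)\delta_y=q(\mathsf A)\mathsf E(J)\delta_y$. Letting $J\to\mathbb R$,
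$$q(\mathsf A)\delta_y=q(P)\delta_y,\qquad\int|q|^2\,d\mathsf e(y,y,\lambda)=\|q(P)\delta_y\|^2. \tag{5.3}$$

First take $c_0=1$ and $\hat q(t)=T^{-1}\hat q_1(t/T)$, where $\hat q_1\ge0$ is supported in $(\frac12,1)$ and has integral $1$. Then (5.3) gives
$$\int_{\lambda<-1}e^{T\sqrt{-\lambda-1}}\,d\mathsf e(y,y,\lambda)\le C. \tag{5.4}$$

Now take $c_0=2$, $s=\sqrt{\lambda+2}$ and $s_0=\sqrt{\tau+2}$. Let $m$ be the mollification of $1_{|s|<s_0}$ at the scale $h$, by an even kernel with frequencies in $(-T/8,T/8)$. By (5.4), the region $\lambda\le-2$ contributes $O(h^N)$ to (5.2).

For $\lambda\ge-2$ we have $|1_{\lambda<\tau}-m|\le C_N\langle(\lambda-\tau)/h\rangle^{-N}$ for all $N$. It remains to bound the integral of $\langle(s-s_0)/h\rangle^{-N}$. Choose a Schwartz function $\varphi\ge0$, with $\varphi\ge1$ on $[-1,1]$ and frequencies in $(-c/10,c/10)$. Apply (5.3) to $q_l=\sum_\pm\varphi(\pm s/h-l)$. Summing over $l\ge0$ with the weights $\langle l-s_0/h\rangle^{-N}$ reduces the required bound to (5.1). ∎

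### 5.2. Doubling

Let $\mathcal K$ be the class of Lipschitz functions with
$$|\nabla F(x)-\nabla F(\hat x)|\le C\big(\omega(|x-\hat x|)+|x-\hat x|/|x_1|\big)\quad\text{almost everywhere}. \tag{5.5}$$
It is closed under products and smooth functions. It is also closed under even reflection in $x_1=0$, and under odd reflection of functions that vanish there. Write $\tilde y=(-y_1,y_2,\dots,y_d)$.

**Proposition 5.2.** *After a $C^{1,1}$ change of coordinates and a gauge transformation, $X=\{x_1>0\}$ near $0$, and*
$$e_h(x,y,\tau)=\tilde e_h(x,y,\tau)\mp\tilde e_h(x,\tilde y,\tau). \tag{5.6}$$
*Here $\tilde e_h$ is the spectral function of a self-adjoint operator $\tilde A$. In a full ball around $0$ this operator is generated by a form* (1.1) *with reflection-symmetric coefficients in $\mathcal K$, and with the surface term on $x_1=0$.*

*Proof.* The construction is close to that of [BM]. Write $x=(x_1,x'')$. For $F_0\in C^{1,1}(\mathbb R^{d-1})$ and a Lipschitz function $F_1$, put
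$$\mathrm{Ext}(F_0,F_1)=F_0*\varphi_{x_1}+x_1\,F_1*\varphi_{x_1},$$
where $\varphi_t$ is an even, compactly supported mollifier of width $t$. This function has Cauchy data $F_0,F_1$ on $x_1=0$. Its second derivatives are bounded and its third derivatives are $O(1/x_1)$. So its gradient belongs to $\mathcal K$.

Let $F_0$ parametrize $\partial X$ and let $F_1$ be the inner $g$-normal. Then $\mathrm{Ext}(F_0,F_1)$ is a local coordinate map. The new coefficients belong to $\mathcal K$, and $g^{1k}=0$ on $x_1=0$ for $k\ge2$. Subtracting the gradient of $\mathrm{Ext}(0,V_1|_{x_1=0})$ from $(V_j)$, we also get $V_1=0$ there.

Extend $g^{1k}$ ($k\ge2$) and $V_1$ as odd functions, and the other coefficients as even functions. Even functions then satisfy the Neumann or Robin condition, and odd functions the Dirichlet condition. Let $\tilde A$ be the direct sum of $A$ and a self-adjoint realization on the half-ball with the complementary condition. Then (5.6) holds. ∎

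Both $e_h$ and $e_h^{\mathsf G}$ transform in the same way under these changes. A path from $y$ to $x$ that meets $\partial X$ unfolds to a path from $\tilde y$ to $x$, and conversely. So $s^*(x,y)$ and $\theta^*(x,y)$ are the quantities $s(x,\tilde y)$ and $\theta(x,\tilde y)$ of the double.

### 5.3. The main term

**Proposition 5.3.** *Let $g^{jk},V_j,V$ be Lipschitz and $\tau-V\asymp1$ in a ball, and let $x,y$ be close to its centre. Let $\bar a$ be the average over $[x,y]$ of the symbol $\sum g^{jk}(\xi_j-V_j)(\xi_k-V_k)+V$. Then, for $\rho=1$,*
$$(2\pi)^{-d}\int_{\bar a<\tau}e^{i(x-y)\cdot\xi/h}d\xi=\varrho(x)\varrho(y)e^{i\theta/h}\mathcal E(s/h)+O(h).$$

*Proof.* Let $r=|x-y|$ and $\Gamma_0(t)=y+t(x-y)$. Bars denote averages along $\Gamma_0$. Let $G$ be a Lipschitz metric, and let $\Gamma=\Gamma_0+\Gamma_1$ be a shortest path, parametrized with constant speed on $[0,1]$. Since $\int\dot\Gamma_1dt=0$,
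$$\operatorname{dist}_G(x,y)^2=\bar G(x-y,x-y)+\int_0^1G(\Gamma_0)(\dot\Gamma_1,\dot\Gamma_1)\,dt+O(r^2\|\dot\Gamma_1\|_{L^2}).$$
The left side is at most the first term on the right. Hence $\|\dot\Gamma_1\|_{L^2}=O(r^2)$ and $\operatorname{dist}_G^2=\bar G(x-y,x-y)+O(r^4)$. Also, the integrals of a Lipschitz 1-form along $\Gamma$ and $\Gamma_0$ differ by $O(r^3)$.

Averaging Lipschitz functions along $\Gamma_0$ commutes with smooth operations up to $O(r^2)$. Completing the square in $\bar a$ therefore shows that the left side of the claim equals
$$\big(\varrho(x)\varrho(y)+O(r)\big)\,e^{i(\theta+O(r^3))/h}\,\mathcal E\big((s+O(r^3))/h\big).$$
For $d\ge2$ we have $|\mathcal E(t)|+|\mathcal E'(t)|\le C\langle t\rangle^{-3/2}$. So the error is at most
$$C\big(r+\min(1,r^3/h)\big)\langle r/h\rangle^{-3/2}\le Ch,$$
because $\min(1,r^3/h)\le(r^3/h)^{1/2}$. ∎

## 6. Synthesis and final remarks

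**Proof of Theorem 1.1.** By (5.6), it suffices to prove (1.3) for $\tilde e_h$, keeping only the first term in (1.2). By symmetry we may assume that $\gamma:=\gamma_y\ge\gamma_x$. Put $\hbar=h\gamma^{-3/2}\le1$.

(a) *The model at $y$.* Conjugate by $\rho^{1/2}$. By a linear change and a constant shift of $\xi$, arrange $g^{jk}(y)=\delta_{jk}$ and $V_j(y)=0$. Use $h\gamma^{-1/2}$ as the unit of length, and consider $\gamma^{-1}(\tilde A-V(y))$. The new energy level is $\pm1$, unless $\hbar=1$. The ball $B(y,c\gamma)$ becomes a ball of radius $c/\hbar$.

The surface term is a volume integral, since
$$\int_{\nu=0}b|u|^2=-\frac12\int b\,\operatorname{sgn}(\nu)\,\partial_\nu\big(e^{-|\nu|}|u|^2\big)\,dz .$$
Here $\nu$ is the signed distance to the hyperplane, and $b$ is extended constantly in the normal direction.

Let $a^0$ collect the terms coming from $g^{jk},V_j,V$ alone. Let $a^1$ collect the terms containing $\nabla\rho$ or $b$; they are $O(h\gamma^{-1/2})=O(\hbar\gamma)$. Cut off $a-a^\flat$ outside the ball. For small $c$ and $h$, condition (2.1) holds with $\hbar$ in place of $h$.

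Taylor's formula and (5.5) give (2.2) with the modulus $\omega(\gamma t)+\min(t,1)$. The terms containing $b$ satisfy (2.2) because they are $O(\hbar e^{-|\nu|})$. We have obtained a model operator $P$ with parameter $\hbar$.

(b) *Tauberian step.* Return to the original units. The bound in (5.2) becomes $Ch^{1-d}\gamma_y^{(d-3)/2}$, and the weight becomes $\langle(\lambda-\tau)\gamma_y^{1/2}/h\rangle$. The corresponding weight at $x$ is not larger.

Apply the Cauchy–Schwarz inequality, using the second term of (5.2) at $y$ and the first term at $x$. We get
$$|\tilde e_h(x,y,\tau)-m(P)(x,y)|\le Ch^{1-d}(\gamma_x\gamma_y)^{(d-3)/4}. \tag{6.1}$$

(c) *Distant points.* Let $|x-y|>c\gamma/40$. Then $m(P)(x,y)=0$. If $\varrho(y)\ne0$ and $\hbar<1$, then $s(x,y)\gtrsim\gamma^{3/2}$. So in all cases the main term is at most
$$Ch^{-d}(\gamma_x\gamma_y)^{d/4}\hbar\le Ch^{1-d}(\gamma_x\gamma_y)^{(d-3)/4}.$$

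(d) *Close points.* Let $|x-y|\le c\gamma/40$, so that $\gamma_x\asymp\gamma_y$. Estimate (6.1) also holds with $e_P$ in place of $\tilde e_h$. It remains to compare $e_P$ with the main term.

If $\hbar\asymp1$, both are of the size of the remainder. If the level is $-1$, both vanish. If the level is $1$, apply Theorem 2.1 and Proposition 5.3 with the parameter $\hbar$. Since $\gamma\hbar^{2/3}=h^{2/3}$, the logarithmic factor is
$$1+\big(\omega(h^{2/3})+\hbar^{2/3}\big)|\log\hbar|\le C\big(1+\omega(h^{2/3})|\log h|\big).\qquad∎$$

**Proof of Corollary 1.2.** Part (i) is immediate. For (ii) take $h=1/\lambda$ and $\tau=1$, and cover $\bar X$ by finitely many charts. In an interior chart the same proof applies without doubling, and the reflected term is $O(h^{1-d})$.

Now let $x,y$ be at distance at least a constant. Since $A$ is a direct summand of $\tilde A$, estimate (5.2) holds for $A$ at both points, and $m(A)\delta_y$ is supported near $y$. So $e_h=O(h^{1-d})$ as in (6.1), and the main term obeys the same bound. ∎

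**Proof of Theorem 1.3.** Use $h$ as the unit of length. Let $G$ and $G_0$ be the perturbed and unperturbed resolvents at $1+i\mu$. We use
$$(e-e_0)(x,x,1)=-\frac1\pi\operatorname{Re}\int_0^\infty(G-G_0)(x,x)\,d\mu, \tag{6.2}$$
which follows from $\operatorname{sgn}t=\frac2\pi\int_0^\infty t(t^2+\mu^2)^{-1}d\mu$. The bounds below hold uniformly near $(x,x)$ and justify passing to kernels.

We also use the Agmon–Hörmander estimate [AH] for the free resolvent:
$$\|1_{|z|<R}G_01_{|z|<R}\|\le C\min(R,1/\mu),\qquad R\ge1 .$$
Finally, with $k=\sqrt{1+i\mu}$ and $r=|z|\ge1$, the free kernel is $c\,k^{(d-3)/2}r^{-(d-1)/2}e^{ikr}(1+O(1/r))$. Hence
$$\int_0^\infty G_0(0,z)^2d\mu=c_d\,r^{-d}e^{2ir}\big(1+O(1/r)\big),\qquad c_d\ne0 .$$

(i) Let $U(z)=\varepsilon h\,\zeta(r)\operatorname{Re}(c_de^{2ir})$, where $\varepsilon=c\,\omega(h)$ with $c$ small. Here $\zeta$ is a cutoff with bounded derivatives, supported in $[1,1/h]$ and equal to $1$ on $[2,1/2h]$. The potential $V_h(x)=U(x/h)$ satisfies
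$$|\nabla V_h(x)-\nabla V_h(y)|\le C\varepsilon\min(1,|x-y|/h)\le C\omega(|x-y|).$$
By symmetry, the Neumann kernel at $0$ is twice the kernel in the whole space. Since $V_h(0)=0$, the main term is the free one.

Both $\||U|^{1/2}G_0|U|^{1/2}\|$ and $\||U|^{1/2}G_0\delta_0\|^2$ are at most $C\varepsilon\min(1,h/\mu)$. So the Born series converges, and its terms of order two and higher contribute $O(\varepsilon^2h)$ to (6.2). The first-order term contributes
$$\frac{\varepsilon h}\pi\int\zeta\,\big(\operatorname{Re}c_de^{2ir}\big)^2r^{-d}dz+O(\varepsilon h)\ge c\,\varepsilon h|\log h|-Ch .$$

(ii) Take the domain $\{z_1>\varepsilon F(z'')\}$, where $z=(z_1,z'')$, $\varepsilon=h^\alpha$, and $F\in C_0^\infty(\{|z''|>2\})$. In the original units its boundary is bounded in $C^{1,\alpha}$. At the point $x=(1,0)$ the main term is the same as for the half-space.

Flatten the boundary by a diffeomorphism that is the identity near $x$. This gives a compactly supported perturbation of the half-space form, of size $O(\varepsilon)$ and smooth in $\varepsilon$. Let $G_0$ now be the Dirichlet resolvent of the half-space. Cut off to a fixed compact set, it is bounded uniformly in $\mu$ for the energy norm $\|\nabla u\|+|k|\|u\|$ and its dual. So the Born series converges, and by Hadamard's variational formula
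$$(G-G_0)(x,x)=-\varepsilon\int F(z'')\,\big(\partial_{z_1}G_0(x,(0,z''))\big)^2dz''+O\big(\varepsilon^2e^{-c\sqrt\mu}\big).$$
The $\mu$-integral of the squared factor is $c\,r^{-d-2}e^{2ir}(1+O(1/r))$, with $r=\langle z''\rangle$ and $c\ne0$. Its real part is not identically zero. So we can choose $F$ such that (6.2) is of order exactly $\varepsilon$. ∎

**Remark 6.1.** (i) The order $h^{1-d}$ cannot be lowered. On the hemisphere the spectral function has jumps of this size, while (1.2) is continuous in $\tau$.

(ii) The average of $|x_1|$ over the segment from $\tilde y$ to $x$ is $(x_1^2+y_1^2)/2(x_1+y_1)$. This explains the quantity $x_1^2+y_1^2$ in the correction term of [I1, Proposition 5.13]. In (1.2) it is absorbed in $s^*$ and $\theta^*$.

(iii) For $d=2$ the weight in (1.3) cannot be dropped. Take $-h^2\Delta+x_2$ in $\{x_1>0\}$ with the Neumann condition. Scaling gives $e_h(0,0,0)=ch^{-4/3}$ with $c>0$, while $e_h^{\mathsf G}(0,0,0)=0$. A remainder $O(h^{-1})$ at turning points would require further main terms, as in [I2] away from the boundary. We do not construct them.
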